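\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Convex iso-Delaunay regions by a dimension count]{Convexity of iso-Delaunay regions\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Zykoski showed that an iso-Delaunay region in a stratum of translation surfaces is convex in angle coordinates when its triangulation has a triangle matching.
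We give a short proof by linear algebra.
Prescribing the shape of a triangle is one homogeneous linear equation on the periods, and matched triangles give the same equation.
This leaves fewer equations than unknowns.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a closed oriented surface $S_g$ of genus $g \ge 1$, a nonempty set $Z = \{x_1, \dots, x_n\}$ of points on it, and nonnegative integers $\kappa = (k_1, \dots, k_n)$ with sum $2g-2$.
The \emph{Teichm\"uller stratum} $\Omega\mathcal T_{g,n}(\kappa)$ parametrizes translation structures on $S_g$, up to isotopy rel $Z$, that have cone angle $2\pi(k_j+1)$ at $x_j$.
Its quotient by rotation and scaling is $\P\Omega\mathcal T_{g,n}(\kappa)$.
A triangulation $\tau$ of $S_g$ with vertex set $Z$ determines an \emph{iso-Delaunay region} $\Delta_\D(\tau)$ in this quotient, made up of the surfaces on which $\tau$ is a nondegenerate Delaunay triangulation.

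Delaunay triangulations of translation surfaces go back to Masur--Smillie \cite{MasurSmillie}.
Convexity is known along Teichm\"uller disks by work of Bowman \cite{Bowman} and Veech \cite{VeechBicuspid}, and for complex-affine structures by work of Rivin \cite{Rivin} and Veech \cite{VeechDelaunay}.
For strata, Freedman--Zykoski \cite{FZ} introduced \emph{triangle matchings} (Definition~\ref{defn:matching}) and proved the following, which is their Theorem~A.

\begin{mainthm}[Theorem~\ref{thm:precise}]\label{thm:A}
If $\tau$ has a triangle matching and $\Delta_\D(\tau) \neq \varnothing$, then the angles of the triangles identify $\Delta_\D(\tau)$ homeomorphically with a convex set.
Hence $\Delta_\D(\tau)$ is contractible.
\end{mainthm}

By constructing matchings, they deduce that every iso-Delaunay region in a hyperelliptic component is convex and that every component of a stratum contains a contractible one.
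We do not revisit those constructions.
Our purpose is to give a simpler proof of Theorem~\ref{thm:A}.

The difficulty is to show that every assignment of angles that is invariant under the matching comes from a translation surface.
The proof in \cite{FZ} builds a complex-affine structure from the angles, computes the holonomy of its flat connection by a combinatorial formula, shows that this holonomy takes values in $\{\pm 1\}$, and deforms it to the trivial one.
We replace these steps with the fact that $m$ homogeneous linear equations in $m+1$ unknowns have a nonzero solution.
No result of \cite{FZ} is used, and the only outside inputs are period coordinates and the classical angle criterion for Delaunay triangulations.

Several ideas in our argument come from earlier work.
\begin{enumerate}
\item The set of invariant angle assignments, the observation that matched edges have opposite periods, and the final passage to Delaunay inequalities are all from \cite{FZ}.
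\item Describing flat surfaces by linear equations on edge vectors is standard; see Veech \cite{VeechFlat}, Thurston \cite{Thurston} and Nguyen \cite{Nguyen}.
Systems with one linear equation per triangle, whose solutions propagate across edges, were studied by Dynnikov--Novikov \cite{DynnikovNovikov} for functions on vertices.
\item In hyperelliptic components, Delecroix--Ulcigrai \cite{DelecroixUlcigrai} describe the quotient by the involution as a tree of triangles.
This suggests that the shapes can be chosen freely in that case, although we need no tree.
\end{enumerate}
To our knowledge, the use of a dimension count to prove Theorem~\ref{thm:A} is new.

\subsection*{Running example: the square L}
Glue opposite sides of an L made of three unit squares, and cut each square along its diagonal of positive slope.
The half-turns of the three squares define a triangle matching.
Any surface with this triangulation consists of three parallelograms, spanned by vectors $(a,b)$, $(c,b)$ and $(a,d)$.
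To prescribe their shapes is to choose $s_1, s_2, s_3$ in the upper half-plane and require
\[ b = s_1 a, \qquad b = s_2 c, \qquad d = s_3 a. \]
These three equations in four unknowns have a nonzero solution.
No coordinate of it vanishes, since one zero would force all the others.
So every choice of shapes occurs.
The general proof is the same.

\subsection*{Outline}
We fix notation in \S\ref{sec:triangulations}.
In \S\ref{sec:ribbon} we view the periods of a surface as a cycle in the dual graph and write down the \emph{shape equations}.
The dimension count is Proposition~\ref{prop:count} in \S\ref{sec:matchings}, and Theorem~\ref{thm:A} follows in \S\ref{sec:proof}.
We close with a question in \S\ref{sec:future}.

\section{Triangulations of translation surfaces}\label{sec:triangulations}
This section defines the regions and their angle coordinates, and recalls the Delaunay criterion.
Throughout, $\tau$ is a triangulation of $S_g$ with vertex set $Z$, edge set $E$ and face set $F$.
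Loops and multiple edges are allowed.

Let $H$ be the set of sides of faces, called \emph{half-edges}, so that
\[ |H| = 3|F| = 2|E|. \]
Each side is oriented counterclockwise around its face.
We write $h+1$ for the side that follows $h$ in the same face, and $\bar h$ for the side that is glued to $h$.

\begin{defn}
The \emph{iso-triangulable region} $\Delta(\tau) \subset \P\Omega\mathcal T_{g,n}(\kappa)$ consists of the classes having a representative on which every face of $\tau$ is a Euclidean triangle.
On such a surface, $\tau$ is \emph{Delaunay} if the open circumdisk of each face immerses isometrically into $S_g \smallsetminus Z$, extending the inclusion of the interior of the face.
It is \emph{nondegenerate} Delaunay if, in addition, only three points of each circumcircle are sent to $Z$.
The latter condition defines $\Delta_\D(\tau) \subset \Delta(\tau)$.
\end{defn}

\begin{defn}
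The \emph{angle space} is the convex set
\[ \A = \{\theta \in (0,\pi)^H : \theta(h) + \theta(h+1) + \theta(h+2) = \pi \text{ for all } h\}. \]
The \emph{angle map} $\Theta : \Delta(\tau) \to \A$ records, for each $h$, the angle opposite $h$ in its triangle.
We also set
\[ \D = \{\theta \in \A : \theta(h) + \theta(\bar h) < \pi \text{ for all } h\}. \]
\end{defn}

\begin{prop}[Delaunay criterion]\label{prop:delaunay}
We have $\Delta_\D(\tau) = \Theta^{-1}(\D)$.
\end{prop}

This is the strict form of \cite[Lemma~9 and Proposition~10]{BobenkoSpringborn}, which say that $\tau$ is Delaunay if and only if $\theta(h) + \theta(\bar h) \le \pi$ for all $h$.
For the strict form, let $\tau$ be Delaunay.
Equality at $h$ means that the two triangles unfolded along $h$ have the same circumcircle, which then carries four points sent to $Z$.
Conversely, a circumcircle with more than three such points gives a nontriangular cell of the Delaunay tessellation.
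The triangulation $\tau$ subdivides this cell \cite[\S2]{BobenkoSpringborn}, and equality holds at the added diagonals.

\section{Ribbon graphs}\label{sec:ribbon}
In \S\ref{subsec:periods} we express period coordinates in terms of the dual graph.
In \S\ref{subsec:shape} we turn an angle assignment into a linear system.
Nothing in this section involves a matching.

\subsection{Cycles and periods}\label{subsec:periods}
\begin{defn}
The \emph{dual graph} $\Gamma$ has vertex set $F \sqcup E$ and edge set $H$, where $h$ runs from the face of which it is a side to the edge of $\tau$ on which it lies.
Let $W = H_1(\Gamma; \C) \subset \C^H$ be its space of complex cycles.
\end{defn}

A chain $z = \sum_h z(h)\, h$ is a cycle when its boundary vanishes at each vertex in $E$ and in $F$, that is, when
\begin{equation}\label{eq:cycle}
z(\bar h) = -z(h) \quad\text{and}\quad z(h) + z(h+1) + z(h+2) = 0 \qquad \text{for all } h.
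\end{equation}
As $\Gamma$ is connected,
\begin{equation}\label{eq:dim}
\dim_\C W = |H| - |E| - |F| + 1 = \tfrac12 |F| + 1.
\end{equation}

\begin{defn}
A cycle $z$ is \emph{positive} if, for all $h$, the vectors $z(h)$, $z(h+1)$, $z(h+2)$ are the counterclockwise sides of a nondegenerate triangle.
Let $P \subset W$ be the set of positive cycles.
The angles of the triangles define a continuous map $P/\C^* \to \A$, which we again call $\Theta$.
\end{defn}

The periods $z(h) = \int_h \omega$ of a surface $(X, \omega)$ in $\Delta(\tau)$ form a positive cycle.
Conversely, by \eqref{eq:cycle}, the triangles of a positive cycle glue by translations to a translation surface, marked by $\tau$, whose cone angles are multiples of $2\pi$.
These two operations are the usual period chart attached to a triangulation and its inverse; see \cite{VeechFlat, AthreyaMasur}.
We record this as follows.

\begin{prop}[Period coordinates]\label{prop:periods}
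Taking periods identifies $\Delta(\tau)$ homeomorphically with the set of classes in $P/\C^*$ whose angles at $x_j$ add up to $2\pi(k_j+1)$ for every $j$.
This identification respects $\Theta$.
\end{prop}

\subsection{Shape equations}\label{subsec:shape}
Let $\theta \in \A$.
By the law of sines, in a triangle with angles $\theta(h), \theta(h+1), \theta(h+2)$, the ratio of the side $h+1$ to the side $h$ is the complex number
\[ c_\theta(h) = \frac{\sin\theta(h+1)}{\sin\theta(h)}\, e^{i(\pi - \theta(h+2))}. \]

\begin{defn}
The \emph{shape equation} at $h$ is the linear equation
\begin{equation}\label{eq:shape}
z(h+1) = c_\theta(h)\, z(h)
\end{equation}
for $z \in W$.
Let $K_\theta \subset W$ be the space of solutions of all the shape equations.
\end{defn}

Since the three sides sum to zero, \eqref{eq:shape} says that on the face of $h$ the cycle $z$ either vanishes or forms a counterclockwise triangle with the angles given by $\theta$.
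This does not depend on which side of the face is $h$.
Thus \emph{each face imposes just one equation}.

\begin{lem}\label{lem:embedding}
The map $\Theta$ is a homeomorphism from $P/\C^*$ onto the set $\{\theta \in \A : K_\theta \ne 0\}$.
\end{lem}

\begin{proof}
Fix $h_0 \in H$.
As $S_g$ is connected, each $h$ can be reached from $h_0$ by moves $k \mapsto k+1$ and $k \mapsto \bar k$; fix one such route.
For $z \in K_\theta$, these moves multiply $z(k)$ by $c_\theta(k)$ and by $-1$, respectively.
Hence
\[ z(h) = p_\theta(h)\, z(h_0), \]
where $p_\theta(h)$ is a product of such factors, and so is nonzero and continuous in $\theta$.
A nonzero $z \in K_\theta$ therefore vanishes nowhere, and so it is positive with angles $\theta$.
Conversely, a positive cycle with angles $\theta$ lies in $K_\theta$, and so it is a multiple of $p_\theta$.
Thus $\Theta$ has the stated image, and $\theta \mapsto [p_\theta]$ is a continuous inverse.
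\end{proof}

\section{Triangle matchings}\label{sec:matchings}
We have $|F|$ equations on a space of dimension $\frac12|F| + 1$.
In this section we show that a triangle matching makes half of them redundant.

\begin{defn}[\cite{FZ}]\label{defn:matching}
A \emph{triangle matching} is a bijection $\iota : H \to H$ such that $\iota(h+1) = \iota(h) + 1$ for all $h$, and such that the induced permutation of $1$-chains acts as $-1$ on $H_1(\Gamma; \Z)$.
The set of \emph{invariant} angle assignments is
\[ \A^\iota = \{\theta \in \A : \theta \circ \iota = \theta\}. \]
\end{defn}

The first condition makes $\iota$ permute the faces.
Since integral cycles span $W$, the second condition says that
\begin{equation}\label{eq:odd}
z(\iota h) = -z(h) \qquad \text{for all } z \in W \text{ and } h \in H.
\end{equation}

\begin{prop}\label{prop:count}
If $\iota$ is a triangle matching and $P \neq \varnothing$, then $\Theta$ is a homeomorphism from $P/\C^*$ onto $\A^\iota$.
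\end{prop}

\begin{proof}
Let $z \in P$.
By \eqref{eq:odd}, a half-turn carries the triangle of each face $f$ to the triangle of $\iota f$, taking the side $h$ to the side $\iota h$.
So the angles of $z$ are invariant.
Also $\iota f \ne f$, because a nondegenerate triangle cannot have both $v$ and $-v$ among its side vectors.
Hence $\iota$ has at most $\frac12|F|$ orbits on $F$.

Now let $\theta \in \A^\iota$.
Then $c_\theta(\iota h) = c_\theta(h)$, so by \eqref{eq:odd} the shape equation at $\iota h$ is the shape equation at $h$ multiplied by $-1$.
Therefore $K_\theta$ is cut out of $W$ by one equation for each orbit of faces, and \eqref{eq:dim} gives
\[ \dim K_\theta \ge \left(\tfrac12|F| + 1\right) - \tfrac12|F| = 1. \]
The proposition follows from Lemma~\ref{lem:embedding}.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:A}}{A}}\label{sec:proof}
It remains to check that the surfaces just constructed lie in the given stratum, and to impose the Delaunay inequalities.
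We only need $\Delta(\tau)$ to be nonempty, which holds whenever $\Delta_\D(\tau)$ is.

\begin{thm}[Theorem~\ref{thm:A}]\label{thm:precise}
Suppose that $\tau$ has a triangle matching $\iota$ and that $\Delta(\tau) \ne \varnothing$.
Then $\Theta$ maps $\Delta(\tau)$ homeomorphically onto $\A^\iota$, and $\Delta_\D(\tau)$ homeomorphically onto $\A^\iota \cap \D$.
Both images are nonempty and convex, so both regions are contractible.
\end{thm}

\begin{proof}
The sets $\A^\iota$ and $\D$ are defined by affine equations and inequalities, so they are convex.
Both contain the constant assignment $\pi/3$.

By Proposition~\ref{prop:count}, every $\theta \in \A^\iota$ comes from a translation surface.
The sum of the angles at $x_j$ is thus a linear function on the convex set $\A^\iota$ with values in $2\pi\Z$, so it is constant.
Its value is $2\pi(k_j+1)$, because $\Delta(\tau) \ne \varnothing$.
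Proposition~\ref{prop:periods} now identifies $\Delta(\tau)$ with all of $P/\C^*$, which $\Theta$ maps homeomorphically onto $\A^\iota$.
By Proposition~\ref{prop:delaunay}, the subset $\Delta_\D(\tau)$ corresponds to $\A^\iota \cap \D$.
\end{proof}

\begin{rem}
We did not assume that $\iota$ is an involution, but the count shows that it is.
Lemma~\ref{lem:embedding} gives $\dim K_\theta \le 1$, so there are exactly $\frac12|F| = 2g+n-2$ orbits of faces, each of size two.
Then $\iota^2 h$ and $h$ are sides of one triangle with the same vector, so they are equal.
In particular, $\Delta(\tau)$ is a product of $2g+n-2$ open simplices of dimension two, one for each matched pair, just as for the square L.
\end{rem}

\section{Future directions}\label{sec:future}
For an arbitrary $\tau$, Lemma~\ref{lem:embedding} identifies $P/\C^*$ with the locus in $\A$ where $|F|$ linear equations in $\frac12|F|+1$ unknowns fail to have full rank.
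A matching achieves this by making the equations coincide in pairs.
We do not know whether a nonempty iso-Delaunay region can be convex in angle coordinates for any other reason.
The Escher staircase of \cite[\S7.3]{FZ}, which has no matching, is a natural first case to examine.

\end{document}
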